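\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[authoryear,round]{natbib}
\usepackage{amsmath,amssymb,amsthm,bm,parskip,enumitem}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist{leftmargin=*,itemsep=2pt}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\Otil}{\tilde{\mathcal O}}
\newcommand{\Oh}{\mathcal O}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\clip}{\operatorname{clip}}
\newcommand{\rmin}{\rho_{\min}}
\newcommand{\mR}{\mathfrak R}
\newcommand{\algname}{\texttt{RRPD}}
\renewcommand{\paragraph}[1]{\vspace{2pt}\noindent\textbf{#1}}

\title{Round-Robin Primal-Dual: A Short Proof for\\
Incentive-Aware Constrained Online Resource Allocation}
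\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The main theorem of Dai, Golrezaei, and Jaillet states that a planner
who allocates a resource to impatient strategic agents for $T$ rounds can keep
welfare regret at $\Otil(\sqrt T)$, respect all long-term constraints, and
induce a near-truthful equilibrium. We give a short proof with a simpler
mechanism: run $\lceil\ln^2T\rceil$ copies of dual gradient descent in turn,
each with its own budget and with second-price payments. The game then splits
into separate games in which the future is worth almost nothing. Backward
induction gives an exact near-truthful equilibrium, and the standard analysis of
dual descent gives the regret bound. The proof needs no exploration, optimistic
prediction, covering argument, or concentration inequality. It also removes the
smoothness assumption and the dependence of the regret on the number of agents.
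\end{abstract}

\section{Introduction}\label{sec:intro}

A platform that hands out computing time or medical equipment must serve the
users who value it most while staying within budgets for energy, staff, or
money. Primal-dual algorithms do this by pricing each budget and raising the
price when the budget is used too quickly. If values are private, users can
misreport today in order to face better prices tomorrow.

\citet{dai2025} showed how to obtain efficiency, feasibility, and
incentive-awareness together in this setting. Their mechanism freezes prices
during epochs and penalizes misreports through random exploration. Freezing
slows learning, so they add an optimistic learning algorithm whose predictions
are approximate fixed points of a discontinuous map. Its analysis uses
smoothness of the consumption distributions and several uniform concentration
bounds. This leads us to ask:
\begin{center}
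\textit{\textbf{(Q). Can ordinary dual gradient descent deliver the same three
guarantees?}}
\end{center}
It can, if several copies of it take turns. We describe the model in
Section~\ref{sec:overview-model} and the result in
Section~\ref{sec:overview-results}.

\subsection{Overview of Our Model}\label{sec:overview-model}

We use the model of \citet{dai2025}. In each of $T$ rounds, $K$ agents report
their values for one indivisible resource. Serving an agent draws on $d$ budgets
of total size $T\bm\rho$. Agents discount the future by a constant
$\gamma\in(0,1)$. The planner knows neither $\gamma$ nor the distributions of
values and consumptions.

The main theorem of \citet[Corollary~9, restated as Theorem~13]{dai2025} assumes
smooth consumptions, and treats $\gamma$, $\bm\rho$, and the smoothness
parameter as constants. It provides a mechanism and a Perfect Bayesian
Equilibrium (PBE) with three properties:
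\begin{enumerate}
\item \textbf{Efficiency.} The welfare regret is $\Otil((d+K^2)\sqrt T)$.
\item \textbf{Feasibility.} Every budget is respected with probability one.
\item \textbf{Incentive-Awareness.} Call round $t$ \emph{distorted} if some
report differs from its value by at least $t^{-1/2}$. The expected number of
distorted rounds is $\Otil(K\sqrt T)$.
\end{enumerate}

\subsection{Overview of Our Results}\label{sec:overview-results}

Theorem~\ref{thm:main} establishes all three properties for arbitrary
distributions. For fixed $\gamma$ and $\bm\rho$, the regret is
$\Oh(\sqrt{dT}\log T)$ and the number of distorted rounds is $\Oh(1)$. The
mechanism, Round-Robin Primal-Dual (\algname), is deterministic and takes one
gradient step per round. The proof has two parts.
\begin{enumerate}
\item \textbf{Incentives via Separation.} We deal the rounds cyclically into $m$
\emph{lanes} that share neither prices nor budget. Inside a lane the discount
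factor is $\gamma^m$, which is tiny for $m\approx\ln^2T$. In a second-price
auction with such small future stakes, moving a report close to the value never
hurts. This yields an exact equilibrium in which all reports are close to the
values.
\item \textbf{Efficiency via Gradient Descent.} Each lane runs the usual dual
descent, whose analysis tolerates small errors in the values. Summing over the
lanes gives regret of order $m\sqrt{T/m}=\sqrt{mT}$.
\end{enumerate}

\paragraph{Dependence on the Discount Factor.}
The additive constant in Theorem~\ref{thm:main} is exponential in
$H:=1/\ln(1/\gamma)$, whereas the constants of \citet{dai2025} are polynomial
in $H$. Section~\ref{sec:extension} adds a short opening phase that makes our
bounds at most linear in $H$, still without knowledge of $\gamma$.

\paragraph{Scope.}
We prove that a mechanism with the stated guarantees exists. We make no claim
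about the particular mechanism \texttt{IAPD.O-FTRL-FP} of \citet{dai2025}, and
we use none of their lemmas. Two points led us to replace that mechanism. First,
their Assumption~3 requires $\bm\lambda^\top\bm c$ to have a bounded density for
all $\bm\lambda$ in a box that contains $\bm0$. As written, this fails at
$\bm\lambda=\bm0$. Second, their Lemma~17 finds an equilibrium among strategies
that ignore the history of the current epoch. We could not verify this step: the
next price and the remaining budget depend on that history, so a best reply may
depend on it too. Our strategies depend on the whole state of the current lane.

\subsection{Related Literature}\label{sec:related}

\paragraph{Online Allocation with Non-Strategic Agents.}
Dual descent has $\Oh(\sqrt T)$ regret on i.i.d.\ inputs \citep{balseiro2023},
and this rate is optimal in general \citep{arlotto2019}.
Section~\ref{sec:dual} follows the proof of Theorem~1 of \citet{balseiro2023},
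with the gradient descent bound of \citet{zinkevich2003}. We repeat the argument
in order to account for rounding and misreports.

\paragraph{Learning against Impatient Agents.}
The model of a patient seller and discounting buyers comes from
\citet{amin2013}; see also \citet{golrezaei2021}. The closest antecedent of our
method is \citet{haghtalab2022}. They observe that cycling through copies of a
learning algorithm makes a single discounting agent approximately best respond.
Interleaving copies to handle delay goes back to \citet{weinberger2002}. We take
this idea from them. With several agents a delay bound is not enough by itself,
because one agent's report can change what the others do in the very next round.
Our addition is to split the budget too, so that the game decomposes, and then
to construct an exact near-truthful equilibrium of each piece.

\paragraph{Constrained Allocation with Strategic Agents.}
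\citet{yin2022} treat identically distributed agents under fair-share
constraints. For general constraints, we know of no earlier proof other than
that of \citet{dai2025}. We keep their payment rule, a dual-adjusted version of
the auction of \citet{vickrey1961}. Their $\Omega(T^{2/3})$ barrier concerns
prices that rarely change, so it does not apply to \algname.

\section{Problem Formulation}\label{sec:setup}

\paragraph{Notations.}
Let $[n]=\{1,\dots,n\}$ and $T\ge2$. A hat denotes rounding up to the grid
$G=\{0,\frac1T,\dots,1\}$, that is, $\hat x=\lceil Tx\rceil/T$. Rounding,
inequalities, and the positive part $(\cdot)_+$ act coordinatewise on vectors.
The norm is Euclidean, and $\Oh(\cdot)$ hides absolute constants unless we say
otherwise.

\subsection{Values, Reports, and Allocations}

In round $t\in[T]$, agent $i\in[K]$ has a private value
$v_{t,i}\sim\mathcal V_i$ in $[0,1]$ and a public consumption
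$\bm c_{t,i}\sim\mathcal C_i$ in $[0,1]^d$. All these draws are independent.
Having seen their own value and all consumptions $\bm c_t$, the agents
simultaneously submit reports $u_{t,i}\in[0,1]$. The planner picks a winner
$i_t\in\{0\}\cup[K]$ and charges the winner a payment $p_t$. Index $0$ means
that the resource is forfeited, with $v_{t,0}=u_{t,0}=0$ and
$\bm c_{t,0}=\bm0$. Reports, winners, and payments then become public. The
planner commits to the mechanism in advance, and the agents know the mechanism
and the distributions.

\subsection{Equilibrium and Regret}

A strategy $\bm\pi_i$ maps everything that agent $i$ has observed to a possibly
random report. Agent $i$ maximizes
\[
V_i=\E\Big[\sum_{t=1}^T\gamma^t y_{t,i}\Big],\qquad
y_{t,i}:=(v_{t,i}-p_t)\,\ind[i_t=i].
\]
\citet{dai2025} call $\bm\pi$ a PBE if no agent can increase $V_i$ by a
unilateral deviation. Our equilibria also have this property in the continuation
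after every history.

The planner must ensure $\sum_t\bm c_{t,i_t}\le T\bm\rho$, where
$\bm\rho\in(0,1]^d$. Write $\rmin=\min_j\rho_j$. Let $(i_t^*)_{t\in[T]}$
maximize $\sum_tv_{t,i_t^*}$ in hindsight subject to the same constraint. The
per-round benchmark and the regret are
\[
\opt:=\frac1T\,\E\Big[\sum_{t=1}^Tv_{t,i_t^*}\Big]\in[0,1],\qquad
\mR_T:=T\cdot\opt-\E\Big[\sum_{t=1}^Tv_{t,i_t}\Big].
\]

\section{Primal Design: Round-Robin Primal-Dual}\label{sec:primal}

This section defines the mechanism and constructs its equilibrium.
Section~\ref{sec:dual} bounds the regret.

\subsection{Algorithmic Design: Separate Lanes with Second-Price Payments}

\begin{algorithm}[t]
\caption{Round-Robin Primal-Dual (\algname) with $m$ lanes}\label{alg:rrpd}
\begin{algorithmic}[1]
\State Split the rounds into lanes by their residue modulo $m$.
\State Give each lane, of length $n\ge1$, the price $\bm\lambda=\bm0$, the
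budget $\bm b=n\bm\rho$, and the step size $\eta=1/(\rmin\sqrt{dn})$.
\For{$t=1,\dots,T$, using $\bm\lambda,\bm b,\eta$ of the lane that contains $t$}
  \If{some coordinate of $\bm b$ is below $1$} \Comment{the lane is \emph{closed}}
    \State Set $i_t=0$.
  \Else \Comment{the lane is \emph{open}}
    \State Compute the scores $q_i=\hat u_{t,i}-\bm\lambda^\top\hat{\bm c}_{t,i}$
    for $i=0,1,\dots,K$.
    \State Let $i_t$ be the smallest index with the highest score.
    \State If $i_t\ne0$, charge $p_t=\theta_{i_t}$, where
    $\theta_i:=\bm\lambda^\top\hat{\bm c}_{t,i}+\max_{0\le j\le K,\,j\ne i}q_j$.
    \State Update $\bm b\gets\bm b-\hat{\bm c}_{t,i_t}$ and
    $\bm\lambda\gets\big(\bm\lambda-\eta(\bm\rho-\hat{\bm c}_{t,i_t})\big)_+$.
  \EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

Algorithm~\ref{alg:rrpd} gives the mechanism. We call $z=(\bm\lambda,\bm b)$ the
\emph{state} of a lane. A closed lane stays closed. The only purpose of rounding
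is to make the sets of states and of distinguishable reports finite. Three
properties of a round in an open lane follow directly from the definition.
\begin{enumerate}[label=(P\arabic*)]
\item The threshold $\theta_i$ does not depend on $u_{t,i}$. Agent $i$ wins if
$\hat u_{t,i}>\theta_i$ and loses if $\hat u_{t,i}<\theta_i$. All losing reports
of agent $i$ lead to the same winner, namely the smallest other index with the
highest score.
\item Since $q_0=0$, a winning agent pays $p_t\in[0,\hat u_{t,i_t}]$. Hence
$|y_{t,i}|\le1$.
\item The next state of the lane is a function of $z$, $\hat{\bm c}_t$, and
$i_t$. No other lane changes state.
\end{enumerate}

\subsection{\algname{} Guarantee: Incentive-Awareness}

\begin{theorem}[Near-Truthful Equilibrium]\label{thm:pbe}
For every $m\ge1$, \algname{} has a PBE in which every report satisfies
\begin{equation}\label{eq:eps}
|u_{t,i}-v_{t,i}|\le\epsilon:=\frac{2\gamma^m}{1-\gamma^m}+\frac1T.
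\end{equation}
\end{theorem}

The proof uses one outside result, the version of Nash's theorem for a continuum
of types.

\begin{proposition}[{\citealp[Theorem~1]{milgrom1985}}]\label{prop:mw}
Consider a one-shot game with finitely many players, independent private types
in $[0,1]$, finite action sets, and payoffs that are bounded Borel functions of
the types and actions. It has a Bayes--Nash equilibrium, in which each player's
mixed action is a Borel function of their type.
\end{proposition}

This is the case of their theorem in which finite action sets make payoffs
equicontinuous and independence makes information absolutely continuous; see
also \citet{balder1988}. In such an equilibrium almost every type best responds.
We assign the remaining types their first best action in a fixed order. This
does not affect the other players' expected payoffs, so we may assume that
\emph{every} type best responds.

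\subsection{Proof of Theorem~\ref{thm:pbe}}

Let $\clip_v(u)$ be the point of $[v-\epsilon,v+\epsilon]$ nearest to $u$. It
lies between $u$ and $v$, so it is a valid report.

\begin{lemma}[Clipping Never Hurts]\label{lem:clip}
Fix a round in an open lane, its state and consumptions, and the reports of all
agents but $i$. Suppose agent $i$ has value $v$ and receives $y_{t,i}+w(i_t)$,
where $w\colon\{0\}\cup[K]\to\mathbb R$ satisfies
$\max w-\min w\le\epsilon-\frac1T$. Then, for every $u\in[0,1]$, reporting
$\clip_v(u)$ is at least as good as reporting $u$.
\end{lemma}

\begin{proof}
By (P1) there are only two outcomes. Winning gives $v-\theta_i+w(i)$, and losing
gives $w(j)$ for a fixed $j$. Raising the report never turns a win into a loss.

If $u>v+\epsilon$, clipping matters only when $u$ wins and $v+\epsilon$ loses.
Then $\theta_i\ge v+\epsilon$, so $v-\theta_i+w(i)\le w(i)-\epsilon\le w(j)$.

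If $u<v-\epsilon$, clipping matters only when $u$ loses and $v-\epsilon$ wins.
Then $\theta_i\le v-\epsilon+\frac1T$, so
$v-\theta_i+w(i)\ge w(i)+\epsilon-\frac1T\ge w(j)$.
\end{proof}

\paragraph{Step 1: Set up a backward induction.}
By (P3), the lane of round $t$ can be in only finitely many states $z$ at the
start of that round. For $t=T,T-1,\dots,1$ and each such $z$, we define the
agents' reports together with numbers $W_{t,i}(z)$ that satisfy
\[
|W_{t,i}(z)|\le\frac1{1-\gamma^m}.
\]
The number $W_{t,i}(z)$ will be agent $i$'s expected utility from rounds
$t,t+m,t+2m,\dots$, discounted to round $t$. Put $W_{t,i}=0$ for $t>T$. If $z$
is closed, let the agents report truthfully and put $W_{t,i}(z)=0$.

\paragraph{Step 2: Solve one round.}
Let $z$ be open, and fix one of the finitely many values of $\hat{\bm c}_t$.
Consider the one-shot game in which the agents submit reports and agent $i$
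receives
\begin{equation}\label{eq:stage}
y_{t,i}+\gamma^mW_{t+m,i}(z'),
\end{equation}
where $z'$ is the next state of the lane. By (P3), the second term is a function
of $i_t$. Its values differ by at most
$2\gamma^m/(1-\gamma^m)=\epsilon-\frac1T$, so Lemma~\ref{lem:clip} applies.

Restrict this game by letting each agent $i$ choose an action $a\in G$ and
report $\clip_{v_{t,i}}(a)$. Proposition~\ref{prop:mw} gives an equilibrium of
the restricted game, and its reports satisfy \eqref{eq:eps}. It is also an
equilibrium of the unrestricted game. Indeed, any report $u$ has the same effect
as $\hat u\in G$, and by Lemma~\ref{lem:clip} this is no better than the
permitted report $\clip_{v_{t,i}}(\hat u)$.

Let the agents play this equilibrium at $(t,z,\hat{\bm c}_t)$. Define
$W_{t,i}(z)$ as the expectation of \eqref{eq:stage} over the round's values,
consumptions, and reports. By (P2),
$|W_{t,i}(z)|\le1+\gamma^m/(1-\gamma^m)=1/(1-\gamma^m)$. This completes the
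induction and defines a strategy profile $\bm\pi$.

\paragraph{Step 3: Rule out all deviations.}
Let agent $i$ use any strategy, possibly depending on the history of all lanes,
while the others follow $\bm\pi$. Let $z_t$ be the state of the lane of round
$t$ at the start of that round, so that $z_{t+m}$ is its state at the end of that
round. Condition on the past and on $\bm c_t$. The other agents' values are fresh
draws, so their reports are distributed as in Step~2 and are independent of
agent $i$'s value and report. Therefore
\begin{equation}\label{eq:bellman}
\E\big[\,y_{t,i}+\gamma^mW_{t+m,i}(z_{t+m})-W_{t,i}(z_t)
\,\big|\,\text{rounds before }t\,\big]\le0,
\end{equation}
with equality if agent $i$ follows $\bm\pi_i$. In a closed lane all three terms
are zero. Multiply \eqref{eq:bellman} by $\gamma^t$, take expectations, and sum
over $t$. The $W$ terms telescope along each lane, leaving
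\[
V_i\le\sum_{t=1}^{\min\{m,T\}}\gamma^tW_{t,i}(z_t),
\]
with equality under $\bm\pi_i$. The right side involves only initial states, so
no deviation is profitable.

The same sum can be started after any history, with its first term also
conditioned on the current consumptions and on agent $i$'s current value. Thus
$\bm\pi_i$ is optimal in every continuation, whatever agent $i$ believes about
the others' past values. \qed

\section{Dual Updates: Gradient Descent with Small Misreports}\label{sec:dual}

\subsection{The Welfare of One Lane}

\begin{theorem}[Welfare of a Lane]\label{thm:lane}
Suppose that all reports are within $\epsilon$ of the values. Then a lane with
$n$ rounds collects expected welfare at least
$n\cdot\opt-4\sqrt{dn}/\rmin-2n\epsilon$.
\end{theorem}

\begin{proof}
\textbf{Step 1: Bound the benchmark by weak duality.}
For $\bm\lambda\ge\bm0$, let
\[
D(\bm\lambda):=\bm\lambda^\top\bm\rho
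+\E\Big[\max_{0\le i\le K}
\big(v_{t,i}-\bm\lambda^\top\hat{\bm c}_{t,i}\big)\Big],
\]
which does not depend on $t$. Put $\kappa=1/(T\rmin)$. Rounding adds at most
$\frac1T$ per round to each coordinate, so
$\sum_t\hat{\bm c}_{t,i_t^*}\le T\bm\rho+\bm1\le(1+\kappa)T\bm\rho$. Hence
\[
\sum_{t=1}^Tv_{t,i_t^*}\le
\sum_{t=1}^T\max_{0\le i\le K}\big(v_{t,i}-\bm\lambda^\top\hat{\bm c}_{t,i}\big)
+(1+\kappa)T\bm\lambda^\top\bm\rho.
\]
The maxima are nonnegative, so taking expectations gives
$\opt\le(1+\kappa)D(\bm\lambda)$. Thus
\begin{equation}\label{eq:duality}
D(\bm\lambda)\ge\omega:=\frac{\opt}{1+\kappa}\quad\text{for all }
\bm\lambda\ge\bm0,\qquad\text{and}\qquad\opt-\kappa\le\omega\le1.
\end{equation}

\paragraph{Step 2: Compare welfare with the dual function.}
Renumber the rounds of the lane as $s=1,\dots,n$. The lane is open in rounds
$1,\dots,\tau$, for some random $\tau\in\{0,\dots,n\}$. For $s\le\tau$, let
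$\bm\lambda_s$ be its price and let $\bm g_s=\bm\rho-\hat{\bm c}_{s,i_s}$. The
winner has the highest score, and
$-\epsilon\le\hat u_{s,i}-v_{s,i}\le\epsilon+\frac1T$ for every $i$. So
\[
v_{s,i_s}\ge\bm\lambda_s^\top\bm\rho
+\max_{0\le i\le K}\big(v_{s,i}-\bm\lambda_s^\top\hat{\bm c}_{s,i}\big)
-\bm\lambda_s^\top\bm g_s-2\epsilon-\tfrac1T.
\]
Both $\bm\lambda_s$ and the event $\{s\le\tau\}$ are determined before round
$s$. The first two terms therefore have conditional expectation
$D(\bm\lambda_s)\ge\omega$. Summing over $s\le\tau$ and using
$\tau\omega\ge n\omega-(n-\tau)$ gives
\begin{equation}\label{eq:welfare}
\E\Big[\sum_{s=1}^nv_{s,i_s}\Big]\ge n\omega
-\E\Big[(n-\tau)+\sum_{s\le\tau}\bm\lambda_s^\top\bm g_s\Big]-2n\epsilon-1.
\end{equation}

\paragraph{Step 3: Apply the gradient descent inequality.}
We have $\bm\lambda_{s+1}=(\bm\lambda_s-\eta\bm g_s)_+$ and
$\|\bm g_s\|^2\le d$. For any $\bm\mu\ge\bm0$, it follows that
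$\|\bm\lambda_{s+1}-\bm\mu\|^2\le\|\bm\lambda_s-\bm\mu\|^2
-2\eta(\bm\lambda_s-\bm\mu)^\top\bm g_s+\eta^2d$. If also
$\|\bm\mu\|\le1/\rmin$, summing from $\bm\lambda_1=\bm0$ gives
\[
\sum_{s\le\tau}(\bm\lambda_s-\bm\mu)^\top\bm g_s
\le\frac1{2\eta\rmin^2}+\frac{\eta dn}2=\frac{\sqrt{dn}}{\rmin}.
\]
If $\tau=n$, take $\bm\mu=\bm0$. Otherwise some coordinate $j$ of the budget is
below $1$ after $\tau$ rounds, which means that
$\sum_{s\le\tau}g_{s,j}<1-(n-\tau)\rho_j$. In this case take
$\bm\mu=\bm e_j/\rho_j$, where $\bm e_j$ is the $j$th unit vector. In both cases,
\[
(n-\tau)+\sum_{s\le\tau}\bm\lambda_s^\top\bm g_s\le\frac{1+\sqrt{dn}}{\rmin}.
\]
By \eqref{eq:duality}, $n\omega\ge n\cdot\opt-1/\rmin$. Substituting both bounds
into \eqref{eq:welfare}, the welfare falls short of $n\cdot\opt$ by at most
$(3+\sqrt{dn})/\rmin+2n\epsilon\le4\sqrt{dn}/\rmin+2n\epsilon$.
\end{proof}

\subsection{Main Theorem: Combining the Lanes}

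Recall that $H=1/\ln(1/\gamma)$, so that $\gamma^m=e^{-m/H}$.

\begin{theorem}[Main Theorem]\label{thm:main}
Run \algname{} with $m=\lceil\ln^2T\rceil$. For every $\gamma\in(0,1)$ and all
distributions $\mathcal V_i,\mathcal C_i$, there is a PBE with the following
properties, where $T_0:=\max\{26,e^H\}$ depends only on $\gamma$.
\begin{enumerate}
\item \textbf{Efficiency.}
$\mR_T\le4\sqrt{dT\lceil\ln^2T\rceil}/\rmin+T_0$.
\item \textbf{Feasibility.} $\sum_t\bm c_{t,i_t}\le T\bm\rho$ always holds,
whatever the agents report.
\item \textbf{Incentive-Awareness.} At most $T_0$ rounds are distorted. If
$T\ge T_0$, no round is distorted and every report is within $5/T$ of its value.
\end{enumerate}
\end{theorem}

\begin{proof}
An open lane has $\bm b\ge\bm1$, so no budget becomes negative. The lane budgets
add up to $T\bm\rho$, and $\bm c_{t,i}\le\hat{\bm c}_{t,i}$. This proves
feasibility.

Take the PBE of Theorem~\ref{thm:pbe}. The lane lengths add up to $T$, so their
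square roots add up to at most $\sqrt{mT}$. Summing Theorem~\ref{thm:lane} over
the lanes gives
\begin{equation}\label{eq:regret}
\mR_T\le\frac{4\sqrt{dmT}}{\rmin}+2T\epsilon.
\end{equation}
If $T\ge T_0$, then $m\ge H\ln T$ and $\gamma^m\le1/T$. Hence
$\epsilon\le\frac2{T-1}+\frac1T\le\frac5T<T^{-1/2}$, and both remaining claims
follow. If $T<T_0$, the regret and the number of distorted rounds are each at
most $T<T_0$.
\end{proof}

\section{Extension: Linear Dependence on the Agents' Patience}\label{sec:extension}

Theorem~\ref{thm:main} already covers a fixed $\gamma$. We now remove the
constant $e^H$. A planner who knew $H$ would take $m=\lceil H\ln T\rceil$ in
\eqref{eq:regret}. A planner who does not can learn $H$ from a single choice by
one agent. Menus of dated rewards are a standard way to measure discount rates
in experiments \citep{coller1999}.

\paragraph{Mechanism.}
Let $N=\lceil\sqrt T\rceil$ and $T_1=\lceil N+N\ln(4N)+1/\rmin\rceil$. If
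$T_1\ge T$, forfeit every round. Otherwise proceed as follows.
\begin{enumerate}
\item Agent $1$'s first report selects
$k=\max\{1,\lceil Nu_{1,1}\rceil\}\in[N]$.
\item In round $k+1$, agent $1$ receives the resource for free with probability
$k/N$. Nothing else is allocated in rounds $1,\dots,T_1$.
\item Run Algorithm~\ref{alg:rrpd} on rounds $T_1+1,\dots,T$, with
$m=\lceil15k\ln T\rceil$ and the same grid $G$.
\end{enumerate}

\paragraph{Guarantees.}
The gift is worth a constant times $k\gamma^k$ to agent $1$, and this peaks near
$k=H$. The lanes start too late to change the choice much.
Appendix~\ref{app:extension} turns this into a proof of the following theorem.

\begin{theorem}[Unknown Patience]\label{thm:patience}
This mechanism is always feasible. For every $\gamma\in(0,1)$ it has a PBE with
$\mR_T=\Oh\big((1+H)\sqrt{dT}\log T/\rmin\big)$ and
$\Oh\big((1+H)\sqrt T\big)$ distorted rounds. If $H\le\sqrt T$, then
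$\mR_T=\Oh\big(\sqrt{d(1+H)T}\log T/\rmin\big)$, and every report after round
$1$ is within $5/T$ of its value.
\end{theorem}

\section{Conclusion and Future Directions}

Separating prices and budgets across polylogarithmically many lanes is enough to
make dual gradient descent incentive-aware. Like \citet{dai2025}, we show that a
good equilibrium exists, and we do not show that every equilibrium is good. We
have also not treated their multi-unit extensions. A natural question is whether
the factor $\log T$ in Theorem~\ref{thm:main} can be removed while keeping an
exact equilibrium.

\appendix
\section{Proof of Theorem~\ref{thm:patience}}\label{app:extension}

Note that $T_1=\Oh(\sqrt T\log T+1/\rmin)$. If $T_1\ge T$, truthful reporting is
a PBE and $\mR_T\le T\le T_1$, so all claims hold. Assume now that $T_1<T$. The
gift consumes at most $\bm1\le T_1\bm\rho$, and the lanes consume at most
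$(T-T_1)\bm\rho$. Hence the mechanism is feasible. The proofs of
Theorems~\ref{thm:pbe} and~\ref{thm:lane} apply unchanged to lanes that start
after round $T_1$.

\paragraph{Step 1: Construct the equilibrium.}
For each $k$, let the agents play the PBE of Theorem~\ref{thm:pbe} after round
$T_1$. All earlier reports except $u_{1,1}$ are ignored, so let them be truthful.
Write $\bar v=\E[v_{1,1}]$ and $h=\lceil H\rceil$. Choosing $k$ gives agent $1$
the expected utility
\[
\frac{\gamma\bar v}N\,k\gamma^k+R(k),\qquad\text{where}\quad
0\le R(k)\le\frac{\bar v\,\gamma^{T_1+1}}{1-\gamma}
\]
is the equilibrium utility from the lanes. Both bounds on $R(k)$ follow from
(P2): payments are nonnegative, and always reporting $0$ costs nothing. Let agent
$1$ pick a maximizing $k$ and report $k/N$. If $\bar v=0$, every $k$ is a
maximizer, and we let the agent pick $\min\{h,N\}$. This profile is a PBE.

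If $H>\sqrt T$, the regret and the number of distorted rounds are at most
$T<H\sqrt T$, and we are done. So assume $H\le\sqrt T$, which gives $h\le N$.

\paragraph{Step 2: Show that $h/15\le k\le3h$.}
This is clear if $\bar v=0$. Otherwise, compare $k$ with the alternative $h$. We
have $1/(1-\gamma)\le1+H\le2h$, and
$\gamma^{T_1-h}\le e^{-N\ln(4N)/H}\le1/(4N)$. Therefore
\[
k\gamma^k\ge h\gamma^h-\frac{N\gamma^{T_1}}{1-\gamma}
\ge h\gamma^h\big(1-2N\gamma^{T_1-h}\big)\ge\tfrac12h\gamma^h.
\]
With $x=k/h$, this reads $xe^{(1-x)h/H}\ge\frac12$. If $x\ge1$, then $h/H\ge1$
gives $xe^{1-x}\ge\frac12$, so $x<3$. If $x<1$, then $h\ge2$ and hence $h/H<2$.
This gives $xe^2\ge\frac12$, so $x>\frac1{15}$.

\paragraph{Step 3: Bound the regret.}
By Step 2, $H\ln T\le m\le45h\ln T+1$. The lower bound gives $\gamma^m\le1/T$,
and so $\epsilon\le5/T$. In particular, at most one round is distorted when
$T\ge26$. Summing Theorem~\ref{thm:lane} over the lanes and charging $1$ for each
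of the first $T_1$ rounds gives
\[
\mR_T\le T_1+\frac{4\sqrt{dmT}}{\rmin}+10
=\Oh\bigg(\frac{\sqrt{d(1+H)T}\,\log T}{\rmin}\bigg).
\]
This proves the theorem. \qed

\end{document}
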